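\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}

\title{\textbf{Hamiltonicity threshold of Bluetooth graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bluetooth graph, each vertex of a random geometric graph of radius $r$ keeps $c$ of its edges, chosen at random. We determine when this graph has a Hamilton cycle. For every radius a constant factor above the connectivity threshold of the geometric graph or larger, and every $c$ larger than a constant, with high probability the only obstruction is a set of $c$ vertices of degree $c$ that have the same neighbors. If the mean degree is at most a small power of the number $n$ of vertices, it follows that the threshold in $c$ is concentrated on two integers and exceeds the connectivity threshold by at most two. We find its asymptotic value and, for fixed $c$, the limiting probability in the critical window. We also show that, for such $c$, the diameter is $O(1/r+\log n)$ as soon as the graph is connected.
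\end{abstract}

\section{Introduction}\label{sec:intro}

When the nodes of a network discard most of their links without coordination, connectivity is the least one can ask of what remains. Many tasks need more. Passing a token around the network calls for a ring through all the nodes, and broadcasting calls for short routes. This paper is about the number of links that these stronger properties cost.

Let $G_n$ be a graph on $n$ vertices. Each vertex, independently of the others, \emph{chooses} $c$ of its neighbors uniformly without replacement (all of them, if it has fewer than $c$). The edges chosen by at least one of their ends form the \emph{irrigation subgraph} $S_n$, also called the random $c$-out subgraph. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

On the complete graph, $S_n$ is connected whp for $c=2$, by a theorem of Fenner and Frieze \cite{FF82}. The same authors \cite{FF83} showed that a constant number of choices yields a Hamilton cycle, and Bohman and Frieze \cite{BF09} brought this number down to three. Frieze and Johansson \cite{FJ17} proved that a constant still suffices if $G_n$ has minimum degree at least $(1/2+\eps)n$.

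Here $G_n=G_n(r)$ is the \emph{random geometric graph}. Its vertices are $n$ independent uniform points of $[0,1]^d$, where $d\ge2$ is fixed, and two of them are adjacent if their distance is less than $r\le\sqrt d$. Then $S_n=S_n(r,c)$ is the \emph{Bluetooth graph}. Let $v_d$ be the volume of the unit ball. We assume throughout that
\begin{equation}\label{eq:radius}
\Delta:=nv_dr^d\ge\gamma\log n\qquad\text{for a constant }\gamma>2^{d-1}/d .
\end{equation}
The constant cannot be lowered, since $2^{d-1}/d$ marks the connectivity threshold of $G_n$ itself \cite{Pen03,PY23}. Hamilton cycles in $G_n$ are well understood \cite{DMP07,BBKMW11,MPW11}.

Earlier work on Bluetooth graphs deals mainly with connectivity. After first bounds by Dubhashi et al.\ \cite{DJHPS05} and Crescenzi et al.\ \cite{CNPP09}, Broutin, Devroye, Fraiman and Lugosi \cite{BDFL14} proved that the connectivity threshold is $c\sim\sqrt{2\log n/\log\log n}$ when $\Delta$ is a large enough constant times $\log n$. Their lower bound comes from isolated $(c+1)$-cliques. For $\Delta=n^\delta$, Broutin, Devroye and Lugosi \cite{BDL15} showed that the threshold is bounded, and asymptotic to $\delta^{-1/2}$ as $\delta\to0$. We know of no earlier result that locates the threshold for Hamiltonicity when $r\to0$.

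It turns out that isolated cliques are not the relevant obstruction. Call a set $A$ of $c$ vertices a \emph{trap} if all its vertices have the same neighborhood $W$ in $S_n$, and $|W|=c$. A cycle through all of $A$ uses two edges to $A$ at each vertex of $W$, so it cannot leave $A\cup W$. Thus a trap excludes a Hamilton cycle when $n>2c$. Our main result is the converse.

\begin{theorem}\label{thm:main}
There is a constant $c_0=c_0(d,\gamma)$ such that, for all $r=r_n$ satisfying \eqref{eq:radius} and all $c=c_n$ with $c_0\le c<n/2$, whp $S_n(r,c)$ is Hamiltonian if and only if it has no trap.
\end{theorem}

This locates the threshold quite precisely. Put
\[
c^*=\sqrt{\frac{\log n}{\log\big(\Delta/\sqrt{\log n}\big)}}\,.
\]

\begin{theorem}\label{thm:location}
Assume \eqref{eq:radius}.
\begin{enumerate}[\rm(a)]
\item Let $\Delta=n^{o(1)}$ and $\eps\in(0,1)$. Then whp $S_n(r,c)$ is Hamiltonian if $c\ge(1+\eps)c^*$, and disconnected if $c\le(1-\eps)c^*$.
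\item Let $c\ge c_0$. If $S_n(r,c)$ is Hamiltonian with probability bounded away from zero, then $S_n(r,c+1)$ is Hamiltonian whp. If $S_n(r,c)$ is connected with probability bounded away from zero, then $S_n(r,c+2)$ is Hamiltonian whp.
\item Let $c\ge c_0$ be fixed and let $n\Delta^{-(c-1)^2}\to x\in[0,\infty]$. Then
\[
\Prob\{S_n(r,c)\text{ is Hamiltonian}\}\to e^{-\alpha x},\qquad \alpha=(c!)^{c-2}e^{-c^2}v_d^{1-2c}\,V_{c,d},
\]
where $V_{c,d}$ is the volume of the set of $(x_2,\dots,x_c,y_1,\dots,y_c)\in(\mathbb R^d)^{2c-1}$ such that $\|x_i-y_k\|<1$ for all $i,k\le c$, with $x_1=0$.
\end{enumerate}
\end{theorem}

For $\Delta=\gamma\log n$ we have $c^*\sim\sqrt{2\log n/\log\log n}$. So part (a) strengthens the theorem of \cite{BDFL14} from connectivity to Hamiltonicity, and does so for every $\gamma$ above the critical value. For $\Delta=n^\delta$ with $\delta$ small, part (c) says that $S_n$ is Hamiltonian whp exactly when $c>1+\delta^{-1/2}$. We will see that traps with $c+1$ choices are about as frequent as isolated cliques with $c$ choices, which echoes the step from two to three on the complete graph. One limitation should be kept in mind. Our constant $c_0$ is large, and for $\Delta\gg n^{1/(c_0-1)^2}$ we only show that the threshold is at most $c_0$. In particular we do not recover the theorem of Bohman and Frieze.

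As in \cite{DMP07,BBKMW11}, the cycle is assembled from pieces that lie in small cells. Inside a cell we use P\'osa's rotations \cite{Pos76} and the known device of adding boosters to a sparse expanding subgraph (see \cite{Kri16}). The difficulty is that many vertices make no choice in their own cell, and that near the threshold there are sets of about $c$ vertices with barely more than $c$ neighbors. Most of the work goes into covering these vertices by paths without damaging the rest of the graph.

Section~\ref{sec:lower} partitions $G_n$ into cells and shows when traps exist. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:location} in Section~\ref{sec:location}. In Section~\ref{sec:diameter} we deduce that the diameter is $O(1/r+\log\Delta)$ as soon as $S_n$ is connected.

We close with some conventions. Implicit constants, and those called $C$, depend only on $d$ and $\gamma$. The constant $c_0$ is fixed last, $n$ is large, and we pass to subsequences freely. For a set $X$ of vertices, $N(X)$ is the set of their neighbors and $N^+(X)$ the set of their choices; both may meet $X$. We let each vertex order its neighbors at random and choose the first $c$, so that $S_n(r,c)$ increases with $c$.

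\section{A lower bound for Hamiltonicity}\label{sec:lower}

We start with the structure of $G_n$. Two sets of vertices \emph{touch} if some edge of $G_n$ joins them, and two disjoint sets are \emph{linked} if $G_n$ contains all edges between them.

\begin{lemma}[Tiling Lemma]\label{lem:tiling}
There are an integer constant $\kappa$ and integers $m=\Theta(\Delta)$, $m\ge(\log n)/\kappa$, such that whp the vertices of $G_n$ can be partitioned into two or more cliques, called \emph{cells}, as follows. Each cell has between $m$ and $2m$ vertices and touches at most $\kappa$ cells, itself included. The graph of linked cells is connected and has diameter $O(1/r)$.
\end{lemma}

In particular, whp all degrees of $G_n$ lie between $m-1$ and $2\kappa m$.

\begin{proof}
By \cite[Theorem 2.5]{PY23} (see also \cite{Pen03}), for $b>0$ the least radius $r_b$ at which the geometric graph is $\lceil b\log n\rceil$-connected satisfies
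\[
\frac{nv_dr_b^d}{\log n}\to\max_{0\le i\le d}2^ig_b(1-i/d)\quad\text{almost surely},
\]
where $g_b(x)$ is the solution $y\ge b$ of $y-b+b\log(b/y)=x$. The limit tends to $2^{d-1}/d$ as $b\downarrow0$. So there are $b>0$ and $\theta\in(0,1/4)$ such that $G'=G_n((1-2\theta)r)$ is $\lceil b\log n\rceil$-connected whp.

Cut $[0,1]^d$ into congruent cubes, called \emph{boxes}, of diameter at most $\theta r$ and volume $\Theta(r^d)$. Two boxes are \emph{close} if all distances between them are less than $r$. This is the case if they share a face or contain the two ends of an edge of $G'$. By Chernoff's bound, whp each box has $O(\Delta)$ points. Call a box \emph{sparse} if it has fewer than $\xi\Delta$ points and \emph{dense} otherwise, where $\xi$ is a small constant. Any $i$ given boxes are all sparse with probability at most $e^{-ai\Delta}$, where $a>0$ does not depend on $\xi$.

We claim that whp the closeness graph on the dense boxes is connected, with diameter $O(1/r)$, and that every nonempty sparse box is close to a dense one. If $a\Delta\ge2\log n$, then whp there are no sparse boxes and the claim is clear. Otherwise put $k=\lceil1/a\rceil$, and take $\xi$ so small that $k\xi\Delta<b\log n$. A \emph{block} is a cube of $h^d$ boxes, where the constant $h$ is large in terms of $k$ and $\theta$. By the union bound, whp no block has more than $k$ sparse boxes.

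In a block, consider the slabs obtained by fixing one coordinate. The union of the slabs with no sparse box is connected, because $d\ge2$, and it misses at most $k^d$ boxes of the block. For two blocks that differ by a unit shift these unions meet. So together they form a connected family $\mathcal M$ of dense boxes, of diameter $O(1/r)$. Any connected family of $k^d+1$ dense boxes fits in a block and therefore meets $\mathcal M$. Hence a dense box is either within $k^d$ steps of $\mathcal M$, or in a component of at most $k^d$ boxes. The points of such a component would be separated from the rest of $G'$ by the points in the sparse boxes of one block. There are fewer than $b\log n$ of those, so this is impossible. For the same reason, each point of a sparse box has a $G'$-neighbor in a dense box. This proves the claim.

Let $m=\lfloor\xi\Delta/(\lceil 1/a\rceil+1)\rfloor$. Give each nonempty sparse box $m$ points from a dense box close to it. The result is a clique linked to the remainder of the donor, and each donor keeps at least $m$ points. Split all the resulting cliques into cells of size between $m$ and $2m$. The cells that touch a given cell lie in a ball of radius $3r$, which holds $O(m)$ points, so there are $O(1)$ of them.
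\end{proof}

Until further notice we assume that
\[
c_0\le c\le c_{\max}:=\max\big(c_0,\lceil2c^*\rceil\big),\qquad\text{and we put}\quad q=c^2/\Delta .
\]
Then $c^2=o(\log n)$, so $q\to0$. Since $\Delta=c^2/q$ and $c_0$ is large, we may use freely that
\begin{equation}\label{eq:absorb}
e^{O(c)}\Delta^{O(1)}\le q^{-c/20}.
\end{equation}

When $\Delta$ is of order $\log n$, the number of traps is sensitive to local fluctuations in the density of the points. We avoid evaluating this effect by expressing all our counts through one weight function. For a finite set $Y\subset[0,1]^d$, let $Y_x$ be the set of its points at distance less than $r$ from $x$. Fix a large constant $\kappa'$ and define
\[
\rho_Y(x)=\frac{c!}{|Y_x|^c}\exp\Big(-c\sum_{y\in Y_x}\frac1{|Y_y|}\Big)
\]
if $\Delta/\kappa'\le|Y_z|\le\kappa'\Delta$ for all $z\in Y_x\cup\{x\}$, and $\rho_Y(x)=0$ otherwise. Let $\cP$ be a Poisson process of intensity $n$ on $[0,1]^d$. With $J$ ranging over the boxes of the last proof, put
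\[
\Phi_J=n\int_J\rho_{\cP}(x)\,dx,\qquad
\Lambda_c=\frac{\Delta^c}{(c!)^2}\sum_J\Ex\Phi_J^c,\qquad
\Lambda_c'=\frac1{(c+1)!}\sum_J\Ex\Phi_J^{c+1}.
\]
These two sums will count traps and isolated cliques, respectively.

\begin{lemma}\label{lem:weights}
Fix the points. Let $Y$ consist of all but at most $3c$ of them, and let $A$ be a set of points outside $Y$ on which $\rho_Y>0$. Then for $a\in A$, with degrees taken in the geometric graph, both $\rho_Y(a)$ and $\binom{\deg a}c^{-1}$ are $e^{O(c)}(c/\Delta)^c$, and
\begin{equation}\label{eq:product}
\Prob\{N^+(Y)\cap A=\emptyset\}\prod_{a\in A}\binom{\deg a}{c}^{-1}=e^{O(c)}\prod_{a\in A}\rho_Y(a).
\end{equation}
Moreover,
\begin{gather}
\Lambda_c=n\,(c/\Delta)^{(c-1)^2}e^{O(c^2)},\qquad\Lambda'_c=n\,(c/\Delta)^{c^2}e^{O(c^2)},\label{eq:crude}\\
\Lambda_{c+1}=e^{O(c)}\Lambda'_c,\qquad\Lambda'_c\le q^c\Lambda_c.\label{eq:steps}
\end{gather}
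\end{lemma}

\begin{proof}
Every vertex $z$ has degree $|Y_z|+O(c)$. So $\binom{\deg a}c^{-1}=e^{O(q)}c!/|Y_a|^c$. The sum in the definition of $\rho_Y(a)$ is $O(1)$, which gives the first assertion. A vertex $y\in Y$ with $n_y\ge1$ neighbors in $A$ avoids them with probability
\[
\prod_{i=0}^{c-1}\Big(1-\frac{n_y}{\deg y-i}\Big)=\exp\Big(-\big(1+O(c/\Delta)\big)\frac{cn_y}{|Y_y|}\Big).
\]
Now $\sum_ycn_y/|Y_y|=\sum_{a\in A}c\sum_{y\in Y_a}1/|Y_y|=O(c^2)$. The total error in the exponent is thus $O(cq)$, and \eqref{eq:product} follows.

We always have $\Phi_J\le e^{O(c)}\Delta(c/\Delta)^c$. If $\kappa'$ is large, then $\rho_\cP(x)>0$ whenever all boxes within distance $2r$ of $x$ hold between half and twice their expected number of points, an event of probability $1-o(1)$. So $\Ex\Phi_J=e^{O(c)}\Delta(c/\Delta)^c$. As there are $\Theta(n/\Delta)$ boxes, \eqref{eq:crude} follows from these two facts and Jensen's inequality. Replacing $c$ by $c+1$ multiplies $\rho$ by $\Theta(c/\Delta)$, which gives the first part of \eqref{eq:steps}. The upper bound on $\Phi_J$ gives $\Lambda_c'\le e^{O(c)}\Delta(c/\Delta)^{2c}\Lambda_c$, and with \eqref{eq:absorb} the second part.
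\end{proof}

\begin{theorem}\label{thm:lower}
If $\Lambda_c\ge q^{-c/8}$, then whp $S_n$ has a trap. If $\Lambda'_c\ge q^{-c/8}$, then whp $S_n$ has an isolated $(c+1)$-clique.
\end{theorem}

\begin{proof}
First build the Bluetooth graph on $\cP$. Let $N_J$ count the traps $A$, with neighborhood $W$, such that $A\cup W\subset J$, $\rho_Y>0$ on $A$ for $Y=\cP\setminus(A\cup W)$, and no vertex of $Y\cap J$ has $W$ as its set of choices. A box spans a clique. So the conditional probability that a given pair $(A,W)$ in $J$ is counted is given by \eqref{eq:product}, up to a constant factor for the last condition. By the Mecke formula \cite[Theorem 1.6]{Pen03},
\[
\Ex N_J=e^{O(c)}\,\frac{(n\Vol J)^c}{c!}\,\frac{\Ex\Phi_J^c}{c!},\qquad\text{so}\qquad\sum_J\Ex N_J=e^{O(c)}\Lambda_c .
\]
The traps counted by $N_J$ are disjoint, and if there is one then $J$ has $O(\Delta)$ points. Hence $\Prob\{N_J>0\}\ge\Ex N_J/(C\Delta)$. The variables $N_J$ are independent for boxes at mutual distance more than $4r$, and the boxes split into $O(1)$ such families. Using the best family and \eqref{eq:absorb}, we find that there is no trap with probability at most
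\[
\exp\big(-e^{-O(c)}\Lambda_c/\Delta\big)\le e^{-\Delta}\le1/n .
\]
Conditioning on $|\cP|=n$, an event of probability at least $1/(e\sqrt n)$, gives the first statement. The second is proved in the same way, by counting isolated cliques $A\subset J$ with $\rho_{\cP\setminus A}>0$ on $A$. Their expected total number is $e^{O(c)}\Lambda'_c$.
\end{proof}

\section{Hamiltonicity in the absence of traps}\label{sec:upper}

We isolate four properties of $S_n$ that together force a Hamilton cycle, and afterwards verify them one at a time.

Fix points and cells as in Lemma~\ref{lem:tiling}. The \emph{cell distance} between two cells, or between two of their vertices, is the distance in the graph of touching cells. Let $Q^{(i)}$ be the union of the at most $\kappa^i$ cells within cell distance $i$ of the cell $Q$. Put
\[
\eps_0=10^{-4},\qquad s_0=\lceil(1+\eps_0)c\rceil,\qquad\ell=60\kappa,\qquad\lambda=10\kappa^{\ell+2}.
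\]
Next fix a small constant $\beta\le1/(100\kappa)$, and then a large constant $c_1$, with $c_0$ much larger still. The first $c_1$ choices of a vertex are its \emph{early} choices. A \emph{linear forest} is a union of vertex-disjoint paths, each with at least one edge.

A \emph{scaffold} is a triple $(F,\Gamma,\cC)$ of subgraphs of $G_n$ of the following kind.
\begin{itemize}
\item $F$ is a linear forest. The vertices of a cell that have degree at most one in $F$ form its \emph{core}.
\item $\cC$ is a Hamilton cycle of $G_n$ that contains $F$, and each of its other edges lies inside a core.
\item All edges of $\Gamma$ lie inside cores, at most $2c_1m$ in each. Every subset $X$ of a core with $|X|\le\beta m$ has at least $2|X|$ neighbors in $\Gamma$ outside $X\cup V(F)$.
\end{itemize}
A graph \emph{contains} the scaffold if it contains $F\cup\Gamma$. It need not contain $\cC$.

A \emph{snag of order $j$}, where $0\le j\le\eps_0c$, is a triple $(A,W,R)$ of sets of vertices whose union has Euclidean diameter at most $5\ell r$, such that $|A|=c+j$,
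\begin{equation}\label{eq:types}
\text{either}\quad W\cap A=\emptyset\ \text{ and }\ |W|\le|A|,\qquad\text{or}\quad W\supset A\ \text{ and }\ |W|\le|A|+1,
\end{equation}
the vertices of $A$ make at most $2000j^2$ choices outside $W$ in total, $|R|\le104j$, and $N(A\setminus R)\subset W\cup R$ in $S_n$. If $j=0$ and $W\cap A=\emptyset$, then $A$ is a trap, and we say that the snag is a trap.

The four properties are these.
\begin{enumerate}[(i)]
\item If the cells $Q,Q'$ are equal or linked, and $X\subset Q$ and $Y\subset Q'$ are disjoint sets of at least $\beta m$ vertices each, then some vertex of $X$ has an early choice in $Y$.
\item For every cell $Q$ and every $X\subset Q^{(\ell)}$ with $s_0\le|X|\le2\beta m$, we have $|N^+(X)|>\lambda|X|$.
\item If $S_n$ contains a scaffold, then it is Hamiltonian.
\item There is no snag.
\end{enumerate}

\begin{proposition}\label{prop:det}
If {\rm(i)--(iv)} hold, then $S_n$ is Hamiltonian.
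\end{proposition}

Snags enter through the following deterministic lemma. A set of vertices of a graph is \emph{coverable} if the graph has a linear forest in which all vertices of the set have degree two.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $A$ be a minimal non-coverable set in a finite graph $H$. Suppose that all vertices of $A$ have degree at least $c$, and that $|A|=c+j$ with $j\le\eps_0c$. Then $j\ge0$, and there are sets $W,R\subset A\cup N(A)$ such that \eqref{eq:types} holds, $|R|\le40j$ and $N(A\setminus R)\subset W\cup R$. Furthermore, each vertex of $A$ has at most $23j$ neighbors outside $W$, and these numbers add up to at most $2000j^2$.
\end{lemma}

\begin{proof}
Add $5|A|$ new vertices and turn the set $O$ of all vertices outside $A$ into a clique. In a graph of this form, $A$ is coverable if and only if there is a Hamilton cycle. Now add edges between $A$ and $O$ for as long as $A$ remains non-coverable. It is enough to find $W$ and $R$ in the enlarged graph, since we can then intersect them with the original set $A\cup N(A)$.

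No $v\in A$ is adjacent to all of $O$. Otherwise we could cover $A\setminus\{v\}$, using at most $2|A|$ vertices of $O$, and then extend the forest at $v$. By maximality, any non-adjacent $o\in O$ and $v\in A$ are the ends of a Hamilton path. By Ore's lemma \cite{Ore60}, their degrees add up to at most $|O|+|A|-1$, so $o$ has at most $j$ neighbors in $A$. Thus $j\ge0$, and $O$ consists of a set $W_0$ of vertices adjacent to all of $A$ and of \emph{light} vertices with at most $j$ neighbors in $A$.

Consider any Hamilton path from a vertex of $O$ to a vertex $a\in A$. If $u$ is a neighbor of $a$ and $u^+$ is its successor, replacing $uu^+$ by $ua$ gives a Hamilton path that ends at $u^+$. This is a \emph{rotation}. No Hamilton path has both ends in $O$, so $u^+\in A$. Since $a$ has at least $c$ neighbors, we conclude:
\begin{equation}\label{eq:pred}
N(a)\text{ consists of all but at most $j$ of the $c+j$ predecessors of the vertices of $A$.}
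\end{equation}

Fix $v\in A$ and a Hamilton path $P$ from some $o\in O$ to $v$. Let $E=\{u^+:u\in N(v)\}$, so that $v\in E\subset A$ and $|E|\ge c$. Let $I_i$ be the set of vertices of $O$ with exactly $i$ of their neighbors along $P$ in $A$. These sets are not changed by a rotation. So by \eqref{eq:pred}, each $a\in E$ has $N(a)\cap O\subset I_1\cup I_2$ and is adjacent to all but at most $j$ vertices of $I_2$. If $I_2$ has $k$ light vertices, counting non-edges between them and $E$ gives $k(|E|-j)\le j|E|$. Hence $k\le2j$.

To bound $I_1$, let $p$ be the number of maximal runs of two or more vertices of $O$ on $P$. Then $|I_1|\le2p+1$. Let $w^-w$ be the last edge of one such run, and let $xx^+$ be an edge of a later one. If $v$ were adjacent to $w$, then
\[
o\,P\,w^-,\quad x^+\,P\,v,\quad w\,P\,x,\quad o
\]
would be a Hamilton cycle. So $v$ is non-adjacent to at least $p-1$ predecessors of $A$, and $p\le j+1$.

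The set $R_1$ of light neighbors of $E$ therefore has at most $4j+3$ elements. It is empty if $j=0$, so in all cases $|R_1|\le7j$. As $v$ was arbitrary, every vertex of $A$ has at most $7j$ light neighbors. Put $R_2=R_1\cup(A\setminus E)$, so that $|R_2|\le8j$. If $|W_0|\le1$, take $W=A\cup W_0$ and $R=R_2$.

Suppose now that $|W_0|\ge2$, and put $t=|A|-|W_0|$. By \eqref{eq:pred}, degrees in $A$ are at most $|A|$. So $t\ge0$, and each vertex of $A$ has at most $t$ neighbors in $A$. The graph induced on $A\cup W_0$ has $2c+2j-t$ vertices, and in it the degrees of any two non-adjacent vertices add up to at least $2c-14j$. If $t>16j$, this exceeds the number of vertices. By a theorem of Ore \cite{Ore63}, any two vertices are then the ends of a spanning path, and a path with both ends in $W_0$ would cover $A$. So $t\le16j$.

There is no matching of $t+1$ edges inside $A$. Indeed, it would split $A$ into $|W_0|-1$ edges and single vertices, and these could be strung between the vertices of $W_0$ to cover $A$. Take $W=W_0$, and let $R$ consist of $R_2$ and the at most $32j$ vertices of a maximal matching inside $A$.

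In both cases $N(A\setminus R)\subset W\cup R$, each vertex of $A$ has at most $23j$ neighbors outside $W$, and each vertex outside $W$ has at most $16j$ neighbors in $A$. So the sum in the statement is at most $40j(23j+16j)\le 2000j^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
By (iii) it suffices to construct a scaffold in $S_n$.

(a) \emph{Sets that do not expand fall into small groups.} Call a set $Z$ \emph{crowded} if, for every cell $Q$,
\[
|Z\cap Q|\le2\beta m\qquad\text{and}\qquad|N^+(Z)\cap Q|\le5|Z\cap Q^{(1)}|.
\]
Its \emph{groups} are the components of the graph on $Z$ that joins vertices at cell distance at most $2$. We claim that each group has fewer than $s_0$ vertices and lies in some $Q^{(\ell)}$.

Let $z=\max_Q|Z\cap Q|$. Then $|N^+(Z\cap Q^{(i)})|\le5\kappa^{i+2}z$ for all $Q$ and $i$. Taking $i=0$ and a cell that attains the maximum, we get $z<s_0\le2c$ from (ii). Taking $i=\ell$ now gives $|N^+(Z\cap Q^{(\ell)})|\le\lambda c$, so by (ii) again $|Z\cap Q^{(\ell)}|<s_0$ for all $Q$. On the other hand, if $Z$ meets $Q$, then
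\[
c\le|N^+(Z)\cap Q^{(1)}|\le5\kappa|Z\cap Q^{(2)}|.
\]
A group that meets $Q$ and leaves $Q^{(\ell)}$ has a vertex at cell distance $6i$ or $6i+1$ from $Q$ for each $0\le i<10\kappa$. The last display then yields $10\kappa$ disjoint subsets of $Z\cap Q^{(\ell)}$, each of size at least $c/(5\kappa)$. This contradicts $|Z\cap Q^{(\ell)}|<2c$ and proves the claim.

(b) \emph{Setting aside the vertices that do not expand.} Call a set \emph{thin} if it has at most $\beta m$ vertices in each cell. We build sets $Z\subset U$, both empty at first. As long as there is a thin set $X$, disjoint from $Z$, with $|N^+(X)\setminus U|<3|X|$, take a minimal one and treat its vertices $v$ in turn as follows. Put $v$ into $Z$, and put $v$ and its choices into $U$. If $v$ still has a neighbor in $S_n$ outside $U$, put one such neighbor $\pi(v)$ into $U$ too.

If $X$ meets $Q^{(1)}$, then $X'=X\setminus Q^{(1)}$ satisfies $|N^+(X')\setminus U|\ge3|X'|$ by minimality, and it makes no choice in $Q$. So in any case the choices of $X$ add at most $3|X\cap Q^{(1)}|$ vertices to $U\cap Q$. By induction,
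\[
|U\cap Q|\le5|Z\cap Q^{(1)}|\qquad\text{for every cell }Q
\]
after each round. If $Z$ has fewer than $2c$ vertices per cell before a round, then it is crowded after the round, and by (a) it again has fewer than $2c$ vertices per cell. So at the end $Z$ is crowded, $|U\cap Q|\le10\kappa c=o(m)$ for all $Q$, and
\begin{equation}\label{eq:hall}
|N^+(X)\setminus U|\ge3|X|\qquad\text{for every thin $X$ disjoint from $Z$.}
\end{equation}

(c) \emph{The set $Z$ is coverable in $S_n[U]$.} Different groups have disjoint closed neighborhoods, so it suffices to cover each group. Suppose that some group contains a minimal non-coverable set $A$, with $|A|=c+j<s_0$. Its vertices have degree at least $c$ in $S_n[U]$. Let $W$ and $R$ be given by Lemma~\ref{lem:cover} for this graph.

Let $A'$ be the set of vertices of $A$ that have a neighbor in $S_n$ outside $U$. The map $\pi$ is defined and injective on $A'$. If $v_1$ is the first vertex of $A$ to have been treated, then $\pi(A')$ avoids $v_1$ and its choices. At least $c-23j$ of these choices lie in $W$, and $|W\setminus\{v_1\}|\le c+j$. So $\pi(A')$ has at most $24j$ elements in $W$. Since $\pi(A'\setminus R)\subset W\cup R$, we get $|A'\setminus R|\le64j$. Moreover all these sets lie in some $Q^{(\ell+1)}$, which has diameter at most $5\ell r$. Thus $(A,W,R\cup A')$ is a snag, contrary to (iv). Let $F_0\subset S_n[U]$ be a linear forest that covers $Z$.

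(d) \emph{Making the cells expand.} We grow a thin set $B$ disjoint from $Z$, starting from $B=\emptyset$. Along with it we keep pairwise disjoint triples $\tau(v)\subset N^+(v)\setminus U$ for $v\in B$, in such a way that the set
\[
T=U\cup B\cup\bigcup_{v\in B}\tau(v)
\]
only increases. Note that $|T\cap Q|\le o(m)+(1+3\kappa)\beta m\le m/4$ for all $Q$.

Suppose that for some cell $Q$ there is a set $X\subset Q\setminus(Z\cup B)$, with $|X|\le\beta m$, whose early choices include fewer than $(2\kappa+2)|X|$ vertices of $Q\setminus(T\cup X)$. We then add $X$ to $B$. To see that $B$ stays thin, let $B'$ be the new set $B\cap Q$, so that $|B'|\le2\beta m$. It is a union of sets added by this rule, and $T$ has not decreased since any of them was added. So the early choices of $B'$ include at most $(2\kappa+2)|B'|$ vertices of $Q\setminus(T\cup X)$. More than $m/2$ vertices of $Q\setminus B'$ are therefore not early choices of $B'$, and (i) gives $|B'|<\beta m$.

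By \eqref{eq:hall} and Hall's theorem, the new set $B$ has a system of disjoint triples. One can be reached from the old system by augmenting paths, and then all vertices of the old triples remain in use. So $T$ does not decrease. We repeat this step until no such set $X$ is left.

(e) \emph{Assembling the scaffold.} Draw arcs from each $v\in B$ to the vertices of $\tau(v)$. In-degrees are at most one, so the directed cycles are vertex-disjoint. Delete one arc from each of them. The digraph is now acyclic, and each $v\in B$ has at least two outgoing arcs. Start from $F_0$, go through $B$ in topological order, and add outgoing arcs at each vertex until it has degree two. The head of an added arc is isolated at that moment, since it is not in $U$, has no other incoming arc, and has not yet been visited. So we obtain a linear forest in $S_n[T]$ that covers $Z\cup B$.

Take a spanning tree of the graph of linked cells. By (i), for each of its edges $QQ'$ we can pick two edges of $S_n$ between $Q\setminus T$ and $Q'\setminus T$, so that all the picked edges are disjoint. They use at most $2\kappa$ vertices of each cell. Regard each path of the forest as an edge, possibly a loop, between the cells that contain its ends. Working from the leaves of the tree to its root, add to the forest one or both of the picked edges for each tree edge, so that all cells get even degree. Call the resulting linear forest $F$.

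The multigraph on the cells is connected, so it has an Euler tour. Follow the paths of $F$ in the order of this tour. The end of one path and the start of the next lie in the same core, which is a clique of $G_n$, and we join them. At the first visit to each cell we also pass through its vertices outside $V(F)$. This gives the cycle $\cC$.

Finally, let $\Gamma$ consist of the early choices with both ends in the same core. Cores are disjoint from $Z\cup B$. So by (d), a nonempty subset $X$ of a core with $|X|\le\beta m$ has at least $(2\kappa+2)|X|-2\kappa\ge2|X|$ neighbors in $\Gamma$ outside $X\cup V(F)$. Thus $(F,\Gamma,\cC)$ is a scaffold contained in $S_n$.
\end{proof}

It remains to verify the four properties. For the first three the points stay fixed. The last one is the only place where we need estimates finer than \eqref{eq:crude}.

\begin{lemma}[Parts (i) and (ii)]\label{lem:expand}
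Property {\rm(i)} holds whp. If $\Lambda_c'<q^{-c/8}$, then {\rm(ii)} holds whp.
\end{lemma}

\begin{proof}
Property (i) fails with probability at most $\kappa n2^{4m}(1-\beta/(2\kappa))^{c_1\beta m}$. This tends to zero if $c_1$ is large, because $m\ge(\log n)/\kappa$.

If $\Lambda_c'<q^{-c/8}$, then \eqref{eq:crude} gives
\begin{equation}\label{eq:star}
\log n\le(c^2+c/8)\log(\Delta/c)+O(c^2)\le(1+\eps_0/2)\,c^2\log(m/c).
\end{equation}
The probability that (ii) fails is at most
\[
\sum_{s_0\le s\le2\beta m}n\binom{2\kappa^\ell m}{s}\binom{2\kappa^{\ell+1}m}{\lambda s}\Big(\frac{\lambda s}{m-1}\Big)^{cs}
\le n\sum_{s_0\le s\le2\beta m}\Big(\frac{Cs}{m}\Big)^{(c-\lambda-1)s},
\]
where $C$ depends only on $\kappa$. If $2C\beta\le e^{-2}$, the terms decrease geometrically, and the bound is at most $2n(2Cc/m)^{(c-\lambda-1)s_0}$. Since $(c-\lambda-1)s_0\ge(1+3\eps_0/4)c^2$, this tends to zero by \eqref{eq:star}.
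\end{proof}

\begin{lemma}[Part (iii)]\label{lem:boost}
Property {\rm(iii)} holds whp.
\end{lemma}

\begin{proof}
Before any choice is made, order all scaffolds of $G_n$ so that those with fewer nonempty cores come first. Suppose that (iii) fails, and let $\sigma=(F,\Gamma,\cC)$ be the first scaffold contained in $S_n$. Since $F$ is a forest, some cell $Q$ has a nonempty core $K$. Delete from $\cC$ the edges inside $K$ that are not in $F$. What remains consists of the isolated vertices $K\setminus V(F)$ and of paths whose ends are the vertices of $K\cap V(F)$. Let $M$ be the matching that pairs the two ends of each path.

Call a cycle \emph{good} if it has vertex set $K$ and contains $M$. There is no good cycle in $S_n[K]\cup M$. Otherwise its edges outside $M$ could replace the deleted edges of $\cC$. Adding them to $F$ would give either a Hamilton cycle of $S_n$, or a scaffold in $S_n$ in which the core of $Q$ is empty and the other cores are unchanged.

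Let $\Gamma'$ be a graph on $K$ with $\Gamma[K]\subset\Gamma'\subset S_n[K]$. A path in $\Gamma'\cup M$ is \emph{proper} if it contains every edge of $M$ that it meets. Let $\phi(\Gamma')$ be the largest number of vertices in a proper path, minus the number of components of $\Gamma'$. An ordered pair $(x,y)$ of vertices of $K$ is a \emph{booster} if adding $xy$ to $\Gamma'$ increases $\phi$ or creates a good cycle in $\Gamma'\cup M$. We claim that there are at least $(\beta m)^2$ boosters.

Each component of $\Gamma'$ has more than $\beta m$ vertices, so the claim is clear if $\Gamma'$ is disconnected. Otherwise take a longest proper path $P$ and fix one end. If the other end has a neighbor $y\notin V(M)$, then $y$ lies on the path, and the rotation at $y$ gives another longest proper path. Let $X$ be the set of free ends reached by sequences of such rotations, including the original one. Every neighbor $y\notin X\cup V(M)$ of $X$ is next to a vertex of $X$ on $P$. For if it were not, no rotation would alter the path edges at $y$, and the rotation at $y$ would turn one of its neighbors on $P$ into an end. Fewer than $2|X|$ vertices are next to $X$ on $P$, so $|X|>\beta m$. Fixing each $x\in X$ in turn and rotating again, we find $(\beta m)^2$ ordered pairs of ends of longest proper paths. Adding such a pair closes a cycle. If this cycle is not good, then by connectedness an edge $uy$ leaves it. Remove a cycle edge at $u$ that is not in $M$, and append $y$ and its partner in $M$, if any. This gives a longer proper path, and the claim follows.

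Starting from $\Gamma[K]$, add boosters that are edges of $S_n$ for as long as possible. After at most $4m$ steps we reach a graph $\Gamma'$ none of whose boosters is an edge of $S_n$.

A \emph{slot} is a pair $(v,i)$ with $v\in Q$ and $i\le c$, and its value is the $i$th choice of $v$. Put $b=2c_1+4$. There is a set $D_1$ of at most $bm$ slots which, together with the choices made outside $Q$, yields all edges of $F\cup\Gamma$. The graph formed by these choices is a subgraph of $S_n$, so $\sigma$ is also the first scaffold that it contains. There is also a set $D_2$ of at most $bm$ slots that yields exactly the edges of $\Gamma'$. Thus $\sigma$, $K$, $M$, $\Gamma'$ and the set of boosters can all be recovered from $Q$, $D_1$, $D_2$, the values of these slots and the choices made outside $Q$.

Now fix $(Q,D_1,D_2)$, and reveal these values and the outside choices. If (iii) fails with this triple, we have determined at least $(\beta m)^2$ pairs $(x,y)$ in $Q$ such that $x$ must not choose $y$. At most $4bm/c$ vertices $x$ have more than $c/2$ revealed slots, and they account for at most $8bm^2/c\le(\beta m)^2/2$ pairs. Any other $x$, if it occurs first in $b_x$ pairs, avoids them all with conditional probability at most $(1-b_x/(2\kappa m))^{c/2}$. Summing over the triples, we see that (iii) fails with probability at most
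\[
n\Big(\frac{2ec}b\Big)^{2bm}\exp\Big(-\frac{c\beta^2m}{8\kappa}\Big).
\]
This tends to zero, since $c\ge c_0$ and $m\ge(\log n)/\kappa$.
\end{proof}

\begin{lemma}[Part (iv)]\label{lem:snags}
The probability that $S_n$ has a snag which is not a trap is at most $q^{c/4}\Lambda_c+o(1)$. The probability that it has a trap is at most $q^{-c/8}\Lambda_c+o(1)$.
\end{lemma}

\begin{proof}
Here the points are random again. Call a snag \emph{regular} if $\rho_Y>0$ on $A$, where $Y$ is the set of points outside $A\cup W\cup R$. This union has at most $3c$ points. So by Lemma~\ref{lem:tiling}, whp all snags are regular, and it suffices to bound the expected number of regular snags.

We may do this for the Poisson process $\cP$, at the cost of a factor $O(\Delta)$. Indeed, the number of regular snags within distance $5\ell r$ of a box depends only on a region of volume $O(r^d)$. Conditioning on $|\cP|=n$ multiplies its expectation by at most $e\sqrt n$ times the largest atom of the number of points outside the region. This factor is $O(1)$ if the region has volume at most $1/2$, and otherwise $e\sqrt n=O(\Delta)$.

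Fix the points and a triple $(A,W,R)$ of the required sizes, with $\rho_Y>0$ on $A$. Let $\nu_j$ be the number of ways in which the vertices of $A$ can pick their sets of choices with at most $2000j^2$ choices outside $W$. By \eqref{eq:types}, each of them has at most $c+j$ possible choices in $W$. So $\nu_0\le1$. For $j\ge1$, a vertex with $i$ choices outside $W$ has at most
\[
\binom{c+j}{j+i}\frac{(C\Delta)^i}{i!}\le\binom{c+j}{j}\frac{(Cc\Delta/j)^i}{i!}
\]
possibilities. By the multinomial theorem,
\[
\nu_j\le\binom{c+j}{j}^{c+j}\sum_{i\le2000j^2}\frac{(2Cc^2\Delta/j)^i}{i!}
\le\Big(\frac{2ec}j\Big)^{j(c+j)}\Big(\frac{Cc^2\Delta}{j^3}\Big)^{2000j^2}.
\]
We have $c^2\Delta/j^3=(c/j)^4j/q$, and also $(c/j)^j\le e^c$ and $2000j\le c/5$. Therefore
\begin{equation}\label{eq:nu}
\nu_j\le\Big(e^{O(c)}(c/j)^c(j/q)^{c/5}\Big)^j\le\Big(e^{O(c)}c^cq^{-c/5}\Big)^j .
\end{equation}
In a snag, no vertex of $Y$ chooses a vertex of $A\setminus R$, and this event is independent of the choices of $A$. Apply \eqref{eq:product} to $A\setminus R$, and the first assertion of Lemma~\ref{lem:weights} to each vertex of $A\cap R$. The triple is thus a snag with probability at most
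\[
e^{O(c(j+1))}\,\nu_j\prod_{a\in A}\rho_Y(a).
\]

We sum this over the triples within distance $5\ell r$ of a box $J$, using the Mecke formula. Let $J'$ range over the $O(1)$ boxes within that distance. The positions of $A$, with their weights, contribute at most
\[
\frac1{(c+j)!}\,\Ex\Big(\sum_{J'}\Phi_{J'}\Big)^{c+j}\le\frac{e^{O(c(j+1))}}{c!}\Big(\Delta\Big(\frac c\Delta\Big)^c\Big)^j\sum_{J'}\Ex\Phi_{J'}^c .
\]
The set $W$ contributes at most $e^{O(c)}\Delta^{c+j}/c!$, and the set $R$ at most $e^{O(c)}\Delta^{104j}$. Sum over $J$ and insert \eqref{eq:nu}. In the original model, the expected number of regular snags of order $j$ is at most
\[
e^{O(c)}\Delta\,\Lambda_c\Big(e^{O(c)}\Delta^{106}q^{4c/5}\Big)^j .
\]
By \eqref{eq:absorb}, this is at most $q^{-c/8}\Lambda_c$ for $j=0$, which proves the second statement, and at most $q^{cj/2}\Lambda_c$ for $j\ge1$. Finally, if $j=0$ and $W\supset A$, then $W$ contributes only $O(\Delta)$ in place of $e^{O(c)}\Delta^c/c!$. The expected number of such snags is at most $e^{O(c)}\Delta^2(c/\Delta)^c\Lambda_c\le q^{c/2}\Lambda_c$. Adding up gives the first statement.
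\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to show that whp $S_n$ has a trap or a Hamilton cycle. Let $c\le c_{\max}$. If $\Lambda_c\ge q^{-c/8}$, there is a trap whp by Theorem~\ref{thm:lower}. Otherwise $\Lambda_c'<q^{-c/8}$ by \eqref{eq:steps}. By Lemmas~\ref{lem:expand}--\ref{lem:snags}, whp (i)--(iii) hold and every snag is a trap. If there is no trap, Proposition~\ref{prop:det} gives a Hamilton cycle.

For $c=c_{\max}$ we have $2c^*\le c\le\sqrt{\log n}$, and so $c^2\log(\Delta/c)\ge4\log n$. By \eqref{eq:crude}, $q^{-c/8}\Lambda_c\to0$. Hence whp there is no trap, and $S_n(r,c_{\max})$ is Hamiltonian. By monotonicity the same is true for all larger $c$.
\end{proof}

\begin{remark}
To first order, the upper bound needs no geometry. Let $G_n$ be any graph with a partition into cells as in Lemma~\ref{lem:tiling}, the bound on the diameter aside. Powers of paths, cycles and grids with degrees at least logarithmic are examples. Define snags by requiring them to lie in some $Q^{(\ell+1)}$. In a snag at least $c^2$ choices of $A$ fall in $W$, so there is one with probability at most $ne^{O(c^2)}(c/m)^{c^2-3c}$. Thus, if $c^2=o(m)$ and $c\ge c_0(\kappa,\eps)$, then $S_n$ is Hamiltonian whp as soon as $c^2\log(m/c)\ge(1+\eps)\log n$.
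\end{remark}

\section{Location of the threshold}\label{sec:location}

In this section we prove Theorem~\ref{thm:location}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:snags}, $S_n$ is Hamiltonian whp whenever $q^{-c/8}\Lambda_c\to0$ or $c\ge c_{\max}$.

\begin{proof}[Proof of part (a)]
Here $c^*\to\infty$. For $c=\Theta(c^*)$ we have $\log(\Delta/c)\sim\log(\Delta/\sqrt{\log n})$, and both $e^{O(c^2)}$ and $q^{-c}$ are $n^{o(1)}$. So \eqref{eq:crude} gives $\Lambda_c\le n^{-\eps}$ for $c=\lceil(1+\eps)c^*\rceil$, and $\Lambda'_c\ge n^{\eps}$ for $c=\lfloor(1-\eps)c^*\rfloor$. The claim follows from the criterion above, Theorem~\ref{thm:lower} and monotonicity.
\end{proof}

\begin{proof}[Proof of part (b)]
We may assume that $c+1$, respectively $c+2$, is at most $c_{\max}$. Increasing $c$ by one or two changes $q$ only by a factor $1+O(1/c)$. In the first case, Theorem~\ref{thm:lower} forces $\Lambda_c<q^{-c/8}$ for large $n$, and \eqref{eq:steps} gives $\Lambda_{c+1}\le e^{O(c)}q^c\Lambda_c\le q^{c/2}$. In the second case it forces $\Lambda'_c<q^{-c/8}$, and \eqref{eq:steps} gives $\Lambda_{c+2}\le e^{O(c)}q^c\Lambda'_c\le q^{c/2}$. In both cases the criterion applies.
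\end{proof}

\begin{proof}[Proof of part (c)]
Put $x_n=n\Delta^{-(c-1)^2}$. We must show that the probability of having no trap tends to $e^{-\alpha x}$. On the event of Lemma~\ref{lem:tiling}, the conditional expected number of traps is $O(n\Delta^{2c-1-c^2})=O(x_n)$. This settles the case $x=0$.

Suppose that $\Delta$ is at least a fixed power of $n$. Let $\Omega\subset[0,1]^d$ be a cube with $x_n\Vol\Omega\to y\in(0,\infty)$; its side is then much larger than $r$. We show that the number $N$ of traps with $A\cup W\subset\Omega$ is asymptotically Poisson with mean $\alpha y$. Outside an event whose probability is smaller than any power of $n$, all degrees in $G_n$ are $\Theta(\Delta)$, and they are $(1+o(1))\Delta$ at distance more than $r$ from the boundary of $[0,1]^d$. The exceptional event does not affect the moments of $N$.

The expected number of pairs $(A,W)$ of linked $c$-sets in $\Omega$ is asymptotic to
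\[
\frac{n^{2c}}{(c!)^2}\,r^{d(2c-1)}\,V_{c,d}\Vol\Omega .
\]
Those within distance $2r$ of the boundary form a vanishing fraction, and each of them gives a trap with probability $O(\Delta^{-c^2})$. Away from the boundary, $k$ vertex-disjoint pairs all give traps with probability asymptotic to $\big((c!/\Delta^c)^ce^{-c^2}\big)^k$. Indeed, $kc$ vertices must make prescribed choices, and all but $O(1)$ of the other vertices must avoid them. So vertex-disjoint $k$-tuples contribute $(\alpha y)^k+o(1)$ to the $k$th factorial moment of $N$.

Any other $k$-tuple splits into clusters of overlapping pairs $(A,W)$, at least one of which contains two distinct traps. In such a cluster the sets $A$ have $a\ge c+1$ vertices in total. Traps with different neighborhoods are disjoint, so the sets $W$ have at most $a$ vertices in total. The expected number of such clusters is therefore
\[
O\big(n\Vol\Omega\cdot\Delta^{2a-1-ca}\big)=O\big(\Delta^{-(c-2)}\big)=o(1).
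\]
This bound uses only the choices of the vertices in the sets $A$, so the bounds for different clusters multiply. Hence the $k$th factorial moment tends to $(\alpha y)^k$, which proves the Poisson limit.

For $x\in(0,\infty)$, take $\Omega=[0,1]^d$. For $x=\infty$ we have $c\le c_{\max}$, and Theorem~\ref{thm:lower} gives a trap whp unless $\Lambda_c<q^{-c/8}$. In that case $\Delta$ is at least a fixed power of $n$, by \eqref{eq:crude}, and we can take $y$ arbitrarily large.
\end{proof}

\section{Upper bound for the diameter}\label{sec:diameter}

Pettarin, Pietracaprina and Pucci \cite{PPP09} bounded the diameter of $S_n$ for $c$ of order at least $\log(1/r)$. For $\Delta$ a large constant times $\log n$, the optimal order $1/r$ was obtained in \cite{BDFL14} when $c$ is at least a constant times $\sqrt{\log n}$, which is still well above the connectivity threshold. Properties (i) and (ii) close this gap.

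\begin{theorem}\label{thm:diam}
Assume \eqref{eq:radius} and let $c\ge c_0$. Then whp $S_n(r,c)$ is either disconnected or has diameter $O(1/r+\log\Delta)$.
\end{theorem}

The diameter of $G_n$ is already of order $1/r$, so the bound has the best possible order for $r=O(1/\log n)$.

\begin{proof}
Since $S_n(r,c_{\max})$ is connected whp, we may assume by monotonicity that $c\le c_{\max}$. If $\Lambda_c'\ge q^{-c/8}$, then $S_n$ is disconnected whp by Theorem~\ref{thm:lower}. Otherwise (i) and (ii) hold whp by Lemma~\ref{lem:expand}. Assume that they do and that $S_n$ is connected.

Let $V_t$ be the set of vertices within distance $t$ in $S_n$ of a vertex $v$ in a cell $Q$. Either $V_2$ contains all vertices, or there is a vertex at distance $3$ from $v$, whose neighborhood is disjoint from that of $v$. So $|V_4|\ge2c\ge s_0$, and $V_4\subset Q^{(4)}$. By (ii), some cell holds at least $\lambda s_0/\kappa^5\ge s_0$ vertices of $V_5$. If a cell holds $s$ vertices of $V_t$, with $s_0\le s\le\beta m$, then by (ii) some cell holds at least $\lambda s/\kappa\ge2s$ vertices of $V_{t+1}$. So for some $t=O(\log m)$, a cell holds at least $\beta m$ vertices of $V_t$.

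By (i), $V_{t+1}$ then misses fewer than $\beta m$ vertices of each cell linked to this one. We repeat this argument along the graph of linked cells, which has diameter $O(1/r)$. After $O(1/r)$ further steps, the ball around $v$ contains more than half of every cell. Any two such balls intersect, and the theorem follows.
\end{proof}

\end{document}
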